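# A short proof of the Chan–Huang bounds for LR drawings of binary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Huang proved that every $n$-node binary tree has an LR drawing of width $O(n^{0.437})$, and that some trees require width $\Omega(n^{0.429})$. We give short, self-contained proofs of both bounds, with explicit constants. Both rest on one observation: if a tree cannot be drawn within a given left width and right width, then a single node certifies this.

## 1. Introduction

Binary trees are rooted and ordered, and $|T|$ is the number of nodes of $T$. A *subtree* is either empty or consists of a node and all its descendants. The left and right subtrees of a node $v$ are denoted $L_v$ and $R_v$.

An *LR drawing* of $T$ places a root-to-leaf path on a vertical line. The subtrees hanging off the path are drawn recursively, the left ones to the left of the line and the right ones to its right. The minimum width therefore satisfies [2, 3]

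$$
W(T)=\min_\pi\Big(1+\max_\alpha W(\alpha)+\max_\beta W(\beta)\Big),\qquad W(\emptyset)=0. \tag{1}
$$

Here $\pi$ ranges over root-to-leaf paths, $\alpha$ and $\beta$ range over the left and right subtrees hanging off $\pi$, and an empty maximum is $0$. We use nothing about drawings beyond (1).

**Previous results.** Chan [1] introduced LR drawings and proved $W(T)=O(n^{0.48})$ for $n$-node trees. Frati, Patrignani and Roselli [2] constructed trees with $W(T)=\Omega(n^{0.418})$. Chan and Huang [3] improved these bounds to $O(n^{0.437})$ and $\Omega(n^{0.429})$. To my knowledge these remain the best bounds, and [3] contains their only proofs. Biedl, Liotta, Lynch and Montecchiani [4] extended Chan's original bound to trees of higher arity.

We prove both theorems of [3] in the following explicit form.

**Theorem.** *Let $n\ge1$.*

*(a) Every binary tree $T$ with $n$ nodes has $W(T)\le(4n+1)^{0.437}-1$.*

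*(b) Some binary tree $T$ with $n$ nodes has $W(T)\ge\big\lfloor((n+1)/2)^{0.429}\big\rfloor$.*

**What is new.** The exponents are those of [3]. The contribution is the simpler proof, together with the explicit constants.

The upper bound in [3] uses a four-case drawing algorithm, a family of "twist" operations, and a refinement of those operations. Its analysis combines sixteen inequalities with tuned multipliers and ends with a computer check of eight cases. We construct no drawing. Instead, we count the nodes that a tree of given width must contain along one path. A short recurrence replaces all the twists, and the proof ends with two cases and five evaluations of one formula.

For the lower bound, the one-node certificate replaces the case analysis in [3] of where the vertical path turns off. Our parametrization also has no rounding errors to absorb.

**Borrowed ideas.** The use of Hölder's inequality goes back to [1]. Lemma 2 below is a closed form of the greedy rule in the dynamic program of [2]. Repeated splitting at a largest subtree is the "ruler pattern" of [2, 3], and our lower-bound trees have the same shape as theirs. The extra node in Case 2 of Section 3 plays the role of the refinement in [3, Section 3].

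## 2. Obstacles

Put $\omega(T)=W(T)+1$. For positive integers $x,y$, an *$(x,y)$-path* is a root-to-leaf path whose left hanging subtrees all have $\omega\le x$ and whose right hanging subtrees all have $\omega\le y$. Then (1) says that $\omega(\emptyset)=1$ and, for nonempty $T$,

$$
\omega(T)=\min\{x+y:\ T\text{ has an }(x,y)\text{-path}\}.
$$

**Lemma 1.** *If $S$ is a subtree of $T$, then $\omega(S)\le\omega(T)$.*

*Proof.* It suffices to treat a subtree $S$ rooted at a child of the root. Take an $(x,y)$-path of $T$ with $x+y=\omega(T)$. Either it restricts to an $(x,y)$-path of $S$, or $S$ hangs off it and $\omega(S)\le\max(x,y)$. ∎

Call a node $v$ an *$(x,y)$-obstacle* if $\omega(L_v)>x$ and $\omega(R_v)>y$.

**Lemma 2.** *A nonempty tree has an $(x,y)$-path if and only if it has no $(x,y)$-obstacle.*

*Proof.* Suppose there is no obstacle, and walk down from the root. At a node with one child, go to that child. At a node $v$ with two children, go right if $\omega(L_v)\le x$. Otherwise $\omega(R_v)\le y$, and we go left. This gives an $(x,y)$-path.

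Conversely, take an $(x,y)$-path. No node on it is an obstacle, since each has a subtree that is empty or hangs off the path. By Lemma 1, a node $v$ inside a left hanging subtree has $\omega(L_v)\le x$, and a node $v$ inside a right hanging subtree has $\omega(R_v)\le y$. ∎

## 3. The upper bound

Set

$$
q=\frac1{0.437},\qquad \gamma=2^{1-q}=0.4094\ldots,\qquad K=\frac1{1-\gamma}=1.6932\ldots,\qquad D=K+\gamma^2K=1.9771\ldots
$$

Note that $K=1+\gamma K$. For $c_i>0$ and $x_i\ge0$, Hölder's inequality gives

$$
\sum_i c_ix_i^q\ \ge\ H(c_1,c_2,\dots)\Big(\sum_i x_i\Big)^q,
\qquad\text{where}\quad H(c_1,c_2,\dots)=\Big(\sum_i c_i^{-1/(q-1)}\Big)^{1-q}. \tag{2}
$$

In particular, $x_1^q+x_2^q\ge\gamma(x_1+x_2)^q$. We need five values of $H$.

| coefficients | $\sum_i c_i^{-1/(q-1)}$ | $H$ |
|---|---|---|
| $1,\ 1$ | $2$ | $>0.409$ |
| $1,\ D$ | $<1.590$ | $>0.550$ |
| $1,\ 1+\gamma$ | $<1.767$ | $>0.480$ |
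| $4/5,\ D$ | $<1.779$ | $>0.476$ |
| $1/5,\ 6/5,\ 1$ | $<5.356$ | $>0.115$ |

Part (a) of the Theorem is the inequality

$$
4|T|+1\ge\omega(T)^q,
$$

which we prove by induction on $|T|$. It holds for the empty tree. Let $T$ be nonempty, and write $N=4|T|+1$ and $w=\omega(T)$.

### Step 1. Counting along the heavy path

At each node $v$, call the subtree with the larger $\omega$ *heavy* and the other *light*, breaking ties arbitrarily. Let $t(v)$ and $s(v)$ be their respective values of $\omega$, so that $1\le s(v)\le t(v)\le w$.

Let $P$ be the root-to-leaf path that always enters the heavy subtree. Say that a node of $P$ is of *left type* or *right type* according to the side of its light subtree. For $X\subseteq P$, define

$$
\operatorname{cost}(X)=\sum_{v\in X}\big(s(v)^q+3\big).
$$

For every nonempty $X\subseteq P$ we have

$$
N\ \ge\ \min_{v\in X}t(v)^q+\operatorname{cost}(X). \tag{3}
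$$

Indeed, let $S$ be the heavy subtree of the lowest node of $X$. The nodes of $X$, their light subtrees, and $S$ are pairwise disjoint. By induction, $4|S|+1\ge\min_{v\in X}t(v)^q$. Also by induction, each $v\in X$ together with its light subtree contributes at least $4+(s(v)^q-1)$ to $N$. This proves (3).

Let $m=\max_{v\in P}s(v)$, attained at a node $z$. Taking $X=\{z\}$ in (3) gives

$$
N\ge2m^q+3\ge(m+1)^q.
$$

For $m=1,2$, the last inequality follows from $2^q=4.88\ldots$ and $3^q=12.35\ldots$. For $m\ge3$ it follows from $(4/3)^q<2$. We may therefore assume $w\ge m+2$.

### Step 2. Every interval contains a wide light subtree

For integers $m\le a\le b\le w$, let $A(a,b)$ and $B(a,b)$ be the sets of left-type and right-type nodes, respectively, with $a<t(v)<b$. We state the next two claims for $B$. By symmetry they also hold for $A$.

**Claim 1.** *If $b-a\ge2$, then some $v\in B(a,b)$ has $s(v)\ge b-a$.*

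*Proof.* Take a minimal subtree with $\omega\ge b$. It has no $(a,b-a-1)$-path, so by Lemma 2 it has a node $v$ with $\omega(L_v)>a$ and $\omega(R_v)\ge b-a$. By minimality, $\omega(L_v)<b$.

By Lemma 1, every subtree rooted off $P$ has $\omega\le m\le a$. Hence the root of $L_v$ lies on $P$. So $v$ lies on $P$, its heavy subtree is $L_v$, and its light subtree is $R_v$. ∎

Let $\mu(a,b)$ be the largest value of $s$ on $B(a,b)$, or $1$ if that set is empty. By Claim 1, we always have $\mu(a,b)\ge b-a$.

**Claim 2.** $\ \operatorname{cost}(B(a,b))+2\ \ge\ \mu(a,b)^q+\gamma K(b-a)^q\ \ge\ K(b-a)^q$.

*Proof.* The second inequality follows from $\mu(a,b)\ge b-a$ and $K=1+\gamma K$. We prove the first by induction on $b-a$.

If $B(a,b)$ is empty, then $b-a\le\mu(a,b)=1$, and the middle expression is at most $K<2$. Otherwise, choose $v\in B(a,b)$ with $s(v)=\mu(a,b)$, and put $t=t(v)$. The sets $\{v\}$, $B(a,t)$ and $B(t,b)$ are disjoint subsets of $B(a,b)$. So

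$$
\begin{aligned}
\operatorname{cost}(B(a,b))+2
&\ge s(v)^q+\big(\operatorname{cost}(B(a,t))+2\big)+\big(\operatorname{cost}(B(t,b))+2\big)\\
&\ge s(v)^q+K(t-a)^q+K(b-t)^q\\
&\ge \mu(a,b)^q+\gamma K(b-a)^q. \qquad ∎
\end{aligned}
$$

### Step 3. Adding up

By Claim 1 for the interval $(m,w)$, there is a node $z'$ of the type opposite to $z$ with $t(z')>m$ and $s(z')\ge w-m$. Let $a\le b$ be the numbers $t(z),t(z')$ in sorted order. Both lie in $[m,w]$. By symmetry, assume that $a$ belongs to the left-type node and $b$ to the right-type node. Then

$$
X=\{z,z'\}\cup A(a,w)\cup B(a,b)\cup B(b,w)
$$

is a disjoint union, and the minimum of $t$ on $X$ is $a$. Put

$$
y=\mu(a,b),\qquad x=b-y.
$$

Since $y\ge b-a$, we have $x\le a$.

Apply Claim 2 to the three intervals. The three losses of $2$ are paid for by the terms $+3$ in the costs of $z$ and $z'$. Using $K=1+\gamma K$ for the last interval, we get

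$$
\begin{aligned}
\operatorname{cost}(X)\ \ge\ {}& m^q+(w-m)^q+K(w-a)^q\\
&+\big[y^q+\gamma K(b-a)^q\big]+\big[(w-b)^q+\gamma K(w-b)^q\big].
\end{aligned}
$$

Since $(b-a)^q+(w-b)^q\ge\gamma(w-a)^q$, this gives

$$
\operatorname{cost}(X)\ \ge\ m^q+(w-m)^q+D(w-a)^q+y^q+(w-b)^q. \tag{4}
$$

By (3), we also have

$$
N\ge a^q+\operatorname{cost}(X). \tag{5}
$$

**Case 1: $x\le m$.** Then $y+(w-b)=w-x\ge w-m$, so $y^q+(w-b)^q\ge\gamma(w-m)^q$. By (4), (5) and (2),

$$
N\ \ge\ \big[a^q+D(w-a)^q\big]+\big[m^q+(1+\gamma)(w-m)^q\big]\ \ge\ (0.550+0.480)\,w^q\ >\ w^q.
$$

**Case 2: $x>m$.** Claim 1 for the interval $(x-1,b)$ gives a right-type node $v$ with $x\le t(v)<b$ and $s(v)\ge y+1$. This node is not in $X$, because the right-type nodes of $X$ with $t<b$ all lie in $B(a,b)$ and so have $s\le y$. As $x\le a$, applying (3) to $X\cup\{v\}$ gives

$$
N\ge x^q+y^q+\operatorname{cost}(X). \tag{6}
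$$

Add $\frac45$ of (5) to $\frac15$ of (6), and use (4):

$$
N\ \ge\ \big[m^q+(w-m)^q\big]+\big[\tfrac45a^q+D(w-a)^q\big]+\big[\tfrac15x^q+\tfrac65y^q+(w-b)^q\big].
$$

In each bracket, the numbers raised to the power $q$ are nonnegative and sum to $w$. So (2) gives

$$
N\ \ge\ (0.409+0.476+0.115)\,w^q\ =\ w^q.
$$

This completes the induction and proves part (a). ∎

## 4. The lower bound

Set $Q=1/0.429$ and $C=1/(1-2^{1-Q})$. The only numerical fact we need is

$$
0.594^Q+C\cdot0.406^Q\ <\ 0.29696+1.65973\cdot0.12232\ <\ \tfrac12. \tag{7}
$$

**Ruler sequences.** Let $\sigma(0)$ be the empty sequence. For $e\ge1$, let $\sigma(e)$ be the concatenation

$$
\sigma(\lceil e/2\rceil-1),\quad e,\quad \sigma(\lfloor e/2\rfloor).
$$

It has $e$ terms, all in $\{1,\dots,e\}$. Two properties follow by induction on $e$.

1. Any $x\ge1$ consecutive terms include one that is at least $x$. Indeed, they either include the middle term $e\ge x$ or lie within one half.
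2. The $Q$-th powers of the terms sum to at most $e^Q+2C(e/2)^Q=Ce^Q$.

**The trees.** We construct trees $T_k$, for $k\ge1$, with

$$
|T_k|+1\le2k^Q\qquad\text{and}\qquad\omega(T_k)>k.
$$

Let $T_1$ be a single node, which has both properties. For $k\ge2$, put

$$
m=\lfloor0.594k\rfloor,\qquad e=k-1-m,\qquad (h_1,\dots,h_e)=\sigma(e).
$$

Then $1\le m<k$ and $0\le e\le0.406k$.

Let $S_0$ consist of a root whose two subtrees are copies of $T_m$. For $j=1,\dots,e$, obtain $S_j$ by placing two new nodes above $S_{j-1}$:

- a node $u_j$ with left subtree $T_{h_j}$ and right subtree $S_{j-1}$;
- a root $v_j$ with left child $u_j$ and right subtree $T_{h_j}$.

Set $T_k=S_e$. We verify both properties, assuming them for all smaller indices.

**Size.** By property 2 and (7),

$$
|T_k|+1=2(|T_m|+1)+2\sum_{j=1}^e(|T_{h_j}|+1)\ \le\ 4\,(m^Q+Ce^Q)\ \le\ 2k^Q.
$$

**Width.** We show by induction on $j\ge0$ that $\omega(S_j)>m+1+j$. The case $j=e$ says that $\omega(T_k)>k$.

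Suppose $S_j$ has an $(x,y)$-path with $x+y\le m+1+j$. By Lemma 2, the root of $S_0$ is not an $(x,y)$-obstacle, so $\max(x,y)\ge m+1$. For $j=0$ this is already a contradiction.

If $y\ge m+1$, write $y=m+1+i$, so that $i\ge0$ and $i+x\le j$. By property 1, there is an index $g$ with $i<g\le i+x$ and $h_g\ge x$. The two subtrees of $u_g$ satisfy

$$
\omega(T_{h_g})>h_g\ge x\qquad\text{and}\qquad\omega(S_{g-1})>m+g\ge y.
$$

So $u_g$ is an $(x,y)$-obstacle in $S_j$, contradicting Lemma 2.

If instead $x\ge m+1$, exchange the roles of $x$ and $y$ and use $v_g$. Its right subtree is $T_{h_g}$ and its left subtree contains $S_{g-1}$, so by Lemma 1 we reach the same contradiction.

**Trees of every size.** Given $n\ge1$, let $k=\lfloor((n+1)/2)^{0.429}\rfloor$. Then $k\ge1$ and $|T_k|\le n$. Add a chain of nodes above the root of $T_k$ to obtain a tree with exactly $n$ nodes. By Lemma 1, this tree has $W\ge k$. This proves part (b). ∎

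**Remark.** Chan and Huang also remark that their drawing can be constructed in linear time. Our proof bounds the optimal width and does not supply that algorithm. An optimal LR drawing can be computed in $O(n\,W(T))$ time [2], which is $O(n^{1.437})$ by part (a).
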